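\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Indecomposable exceptional $h$-scattered sequences\\ of integral and fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indecomposable exceptional $h$-scattered sequences of any given order $m\geq2$ are shown to exist over $\F_{q^n}$ if and only if $n\geq h+3$. The construction is then extended to ambient dimensions $r$ not divisible by $h+1$. For all $q$, all $n\geq h+3$ and all $r\geq\frac32h(h+1)^3$ with $(h+1)\mid rn$, the space $V(r,q^n)$ contains an indecomposable maximum $h$-scattered subspace, which can be taken exceptional when $n$ is large. The previous bound on $r$, for existence alone, grows linearly with $n$. In particular, linear MRD codes with new parameters are obtained.
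\end{abstract}

\section{Introduction}

A rank-metric code is a set of matrices in which distance is measured by the rank of the difference. Delsarte \cite{Del} and Gabidulin \cite{Gab} bounded the size of such a code, and the codes attaining the bound are the \emph{maximum rank distance (MRD) codes}. It is not known for which parameters an MRD code of length larger than $n$ can be $\F_{q^n}$-linear. Conjecturally, the divisibility condition coming from the bound is the only obstruction; see \cite[Conjecture 4.2]{NZ}. Geometrically, an $\F_{q^n}$-linear MRD code with parameters $[rn/(h+1),r,n-h]$ is a \emph{maximum $h$-scattered subspace} of $V(r,q^n)$; see \cite{CMPZ21,ZZ}.

Bartoli, Marino, Neri and Vicino \cite{BMNV} described the case $r=m(h+1)$ by \emph{$h$-scattered sequences of order $m$}. They asked for sequences which are \emph{exceptional}, that is, $h$-scattered over infinitely many extensions, and \emph{indecomposable}, that is, not direct sums. Their main theorem \cite[Theorem 4.7]{BMNV} states that
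\begin{equation}\label{eq:old}
\{(x,\,y,\,x^{q^I}+\alpha y^{q^J},\,x^{q^J}+\beta y^{q^I}+\gamma y^{q^J}) : x,y\in\F_{q^n}\}
\end{equation}
is scattered and indecomposable over infinitely many extensions, provided that $\gcd(I,J,n)=1$ and that an associated trinomial has no root in $\F_{q^n}$. Here $h=1$ and $m=2$. Still for $h=1$, order $3$ was treated in \cite{BG}, and all orders $m\geq3$ in \cite{BGM1}, under hypotheses which force $m\mid n$. For $h\geq2$ and $m\geq3$, Bartoli, Giannoni and Marino \cite{BGM2} found sequences which are not direct sums of sequences of order one, and bounded some of their generalized weights.

Much less is known when $h+1$ divides $rn$ but not $r$, even without asking for indecomposability. For $n\geq h+2$, maximum $h$-scattered subspaces have been found in the following cases:
\begin{itemize}
\item[(E1)] $h=1$ \cite{BBL,BL,BGMP,CMPZ17}, and $h=n-3$ by duality \cite{CMPZ21};
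\item[(E2)] $(h,n)=(2,6)$ \cite{BGGMN};
\item[(E3)] $r\geq\frac{h+1}{\gcd(n,h+1)}\big(h(n-h-2)+1\big)$, by Giannoni and Neri \cite{GN}; see also \cite{Gia}.
\end{itemize}
For fixed $h\geq2$ and fixed $r$, these results cover only finitely many $n$.

\medskip

In this paper we improve on both lines of work. For sequences, we determine the exact range of parameters. Theorem \ref{thm:all} gives, for every $h$ and $m$, one explicit sequence which is $h$-scattered and indecomposable over \emph{every} field $\F_{q^n}$ with $n\geq h+3$. For $n\leq h+2$ and $m\geq 2$ no indecomposable sequence exists, by Proposition \ref{prop:small}. A second family, attached to irreducible semilinear maps, also exists for all these parameters. We determine all its generalized rank weights up to an additive error of $3$ (Theorem \ref{thm:evasive}). The main theorem of \cite{BMNV} is the case $h=1$, $m=2$ of Corollary \ref{cor:exc}.

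We then allow the order $r/(h+1)$ to be fractional, and replace (E3) by a bound which does not depend on $n$. Our main result, Theorem \ref{thm:main}, says that if
\[
r\geq\tfrac32\,h(h+1)^3,
\]
then $V(r,q^n)$ contains an indecomposable maximum $h$-scattered subspace if and only if $(h+1)\mid rn$ and $n\geq h+3$. Hence, for each $h$, the existence conjecture for MRD codes holds for all $q$ and $n$ outside a finite set of dimensions $r$. For example, when $h=2$ and $3\mid n$, condition (E3) reads $r\geq2n-7$, while the precise form of our bound is $r\geq72$. For small $n$, (E3) remains the better bound. When $n$ is large, our subspaces can be chosen to stay maximum $h$-scattered and indecomposable over infinitely many extensions (Theorem \ref{thm:fracexc}).

The subspaces of fractional order that we start from are linear over an auxiliary field, an idea taken from \cite{BGMP,CMPZ17,BGGMN,GN}. As in \cite{GN}, we use a union bound, so for $h\geq2$ these subspaces are not explicit. The difference is that our random object is a skew polynomial whose degree is bounded in terms of $h$. The auxiliary field enters only afterwards, through a degree argument.

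Section \ref{sec:prel} collects what we need on scattered subspaces and semilinear maps. Section \ref{sec:ind} contains general facts on indecomposability. Integral orders are treated in Section \ref{sec:int} and fractional orders in Section \ref{sec:frac}. Section \ref{sec:open} lists the questions left open.

\section{Definitions and preliminary results}\label{sec:prel}

Throughout, $q$ is a prime power, $K=\F_{q^n}$, $h\geq1$ and $N=h+1$. The extension of degree $\ell$ of a finite field $L$ is denoted by $L_\ell$. Powers $x^{q^j}$ of vectors and matrices are taken entrywise.

\subsection{Scattered and evasive subspaces}

Let $V=V(r,q^n)$ be a $K$-space of dimension $r\geq N$. An $\fq$-subspace $U$ of $V$ is \textbf{$(s,k)$-evasive} if $\dim_{\fq}(U\cap W)\leq k$ for all $K$-subspaces $W$ of dimension $s$. It is \textbf{maximum $h$-scattered} if it spans $V$, is $(h,h)$-evasive and has dimension $rn/N$. This forces $n\geq N$. If $n>N$, a basis of such a subspace forms the columns of a generator matrix of a $K$-linear MRD code with parameters $[rn/N,r,n-h]$; see \cite{ZZ} and \cite[Proposition 2.3]{GN}.

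Let $f_1,\dots,f_{hm}$ be $q$-linearized polynomials over $K$ in $x=(x_1,\dots,x_m)$. They form an \textbf{$h$-scattered sequence of order $m$} if $\{(x,f_1(x),\dots,f_{hm}(x)):x\in K^m\}$ is maximum $h$-scattered in $K^{Nm}$. The sequence is \textbf{exceptional} if the same holds over infinitely many $K_\ell$.

We call $U$ \textbf{decomposable} if $V=V_1\oplus V_2$ for nonzero $K$-subspaces with $U=(U\cap V_1)\oplus(U\cap V_2)$, and \textbf{indecomposable} otherwise. We allow summands of any dimension, so our indecomposable subspaces are also indecomposable in the sense of \cite{BMNV}.

A \textbf{frame} is an $N$-tuple $\lambda=(\lambda_1,\dots,\lambda_N)$ of $\fq$-independent elements of $\overline{\F}_q$. By Moore's determinant, any $N$ consecutive vectors among the $\lambda^{q^j}$, $j\in\mathbb Z$, are linearly independent. Writing $\langle\lambda,v\rangle=\sum_i\lambda_iv_i$, we deduce:
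\begin{equation}\label{eq:moore}
\text{if $v\neq0$, then $\langle\lambda,v^{q^j}\rangle\neq0$ for at least one of any $N$ consecutive integers $j$.}
\end{equation}
The next lemma restates the known criterion in terms of the dual distance; cf.\ \cite[Proposition 2.3]{GN}.

\begin{lemma}\label{lem:crit}
Let $n,r\geq N$ and $\dim_{\fq}U=rn/N$. Then $U$ is maximum $h$-scattered if and only if
\begin{equation}\label{eq:D}
V=\lambda_1U\oplus\dots\oplus\lambda_NU\qquad\text{for every frame }\lambda\in K^N.
\end{equation}
\end{lemma}

\begin{proof}
By a dimension count, \eqref{eq:D} holds as soon as the sums are direct, and then $U$ spans $V$. Moreover, $U$ is $(h,h)$-evasive if and only if any $N$ vectors of $U$ which are $\fq$-independent are also $K$-independent.

Let $\sum_i\lambda_iu_i=0$, with the $u_i\in U$ not all zero. Write $u_i=\sum_jc_{ij}w_j$ with $c_{ij}\in\fq$ and with $w_1,\dots,w_N\in U$ independent over $\fq$. Then $\sum_j(\sum_ic_{ij}\lambda_i)w_j=0$ is a nontrivial relation over $K$. Conversely, the coefficients of any nontrivial $K$-relation among such $w_j$ can be written as $\sum_ic_{ij}\lambda_i$ for some frame $\lambda$, and the computation can be reversed.
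\end{proof}

\subsection{Semilinear maps and skew polynomials}

Let $L=\F_{q^t}$. A map $T(x)=Ax^{q^k}$ on $L^m$, with $A\in\GL(m,L)$ and $k\geq1$, is \textbf{irreducible} if its only invariant $L$-subspaces are $0$ and $L^m$. The following facts are standard.

\begin{lemma}\label{lem:irr}
\begin{enumerate}
\item For all $t$ and $m$ there is an irreducible map $T(x)=Ax^q$ on $L^m$.
\item If $T(x)=Ax^{q^k}$ is irreducible on $L^m$, there is an integer $\ell_0\geq1$ such that $T$ is irreducible on $L_\ell^m$ whenever $\gcd(\ell,\ell_0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E=\F_{q^m}=\fq(z)$ with $z\neq0$. Let $\sigma$ act on $M=L\otimes_{\fq}E\cong L^m$ as the $q$-th power on the first factor. Since $M$ is a product of finite extensions of $E$, some unit $\gamma\in M$ has norm $\gamma\,\sigma(\gamma)\cdots\sigma^{t-1}(\gamma)=z$. Put $T=\gamma\sigma$, so that $T^t=z$. An invariant subspace is stable under $L$ and $z$, so it is an ideal of $M$, and it is $\sigma$-stable. Its idempotent generator is then fixed by $\sigma$. Hence it lies in $E$, and equals $0$ or $1$.

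(b) By Lang's theorem \cite{Lang}, $AB^{q^k}=B$ for some $B\in\GL(m,\overline{\F}_q)$. Thus $T(Bx)=Bx^{q^k}$, and the invariant subspaces of $\overline{\F}_q^{\,m}$ are the images under $B$ of the subspaces defined over $\F_{q^k}$. They form a finite set, on which $x\mapsto x^{q^t}$ induces a permutation. Let $\ell_0$ be its order. If $\gcd(\ell,\ell_0)=1$, this permutation and its $\ell$-th power have the same fixed points. So an invariant subspace defined over $L_\ell$ is defined over $L$.
\end{proof}

From now on $L[X]$, $L[[X]]$ and $L((X))$ denote the rings of \emph{skew} polynomials, power series and Laurent series, with $Xa=a^qX$ and coefficients written on the left. The last one is a skew field. We use the same notation over $\overline{\F}_q$. A map $T(x)=Ax^q$ turns $L^m$ into a left $L[X]$-module, which is simple when $T$ is irreducible.

The next lemma is a skew version of the fact that a nonzero polynomial cannot vanish at an element of larger degree. That fact was used to construct MRD codes in \cite{PRS}.

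\begin{lemma}\label{lem:degree}
Let $\Phi$ be an $N\times N$ matrix over $L[X]$, with entries of degree at most $e$, which is invertible over $L((X))$. Let $T(x)=Ax^q$ be irreducible on $M=L^m$, with $m>Ne$. Then $\Phi(T):M^N\to M^N$ is injective.
\end{lemma}

\begin{proof}
Let $R$ be the left module of rows of length $N$ over $L[X]$. The rows of degree less than $k+e$ form an $L$-space of dimension $N(k+e)$. It contains $\{p\Phi:\deg p<k\}$, which has dimension $Nk$. Since $k$ is arbitrary, $\dim_L(R/R\Phi)\leq Ne$. If $\Phi(T)x=0$ with $x\neq0$, then $p\mapsto p(T)x$ induces a nonzero homomorphism $R/R\Phi\to M$. It is onto because $M$ is simple, and so $m\leq Ne$, a contradiction.
\end{proof}

\section{Indecomposable maximum $h$-scattered subspaces}\label{sec:ind}

Fix a frame $\lambda\in K^N$. If $(V,U)$ satisfies \eqref{eq:D}, the equation $v=\sum_i\lambda_i\pi_i(v)$ defines $\fq$-linear maps $\pi_1,\dots,\pi_N$ from $V$ onto $U$. In this way $V$ becomes a module over the $\fq$-algebra freely generated by $K$ and $N$ symbols $\pi_i$. The definitions give the following dictionary.
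\begin{itemize}
\item The homomorphisms $(V,U)\to(V',U')$ are the $K$-linear maps sending $U$ into $U'$. In particular, $U$ is indecomposable if and only if the module is.
\item The submodules are the $K$-subspaces $W$ with $W=\bigoplus_i\lambda_i(U\cap W)$, that is, with $\dim_{\fq}(U\cap W)=n\dim_K(W)/N$. The quotient by $W$ is the module of the pair $(V/W,(U+W)/W)$.
\end{itemize}

\begin{prop}\label{prop:small}
If $r>N$ and $n\leq h+2$, every maximum $h$-scattered subspace $U$ of $V(r,q^n)$ is decomposable.
\end{prop}

\begin{proof}
If $n=N$, an $\fq$-basis of $U$ is a $K$-basis of $V$, and the claim is clear. Let $n=N+1$. Then $r=Nm$ with $m\geq2$, and $\dim_{\fq}U=nm$. So the kernel $D$ of the multiplication map $K\otimes_{\fq}U\to V$ has a $K$-basis $\delta_1,\dots,\delta_m$.

Let $\rho=\Tr_{q^n/q}\otimes\,\mathrm{id}:D\to U$. A basis of the kernel of the trace is a frame, so $\rho$ is injective by \eqref{eq:D}, and hence bijective. Therefore $U=\bigoplus_jU_j$ with $U_j=\rho(K\delta_j)$. If $(\beta_i)$ and $(\beta_i^*)$ are trace-dual bases of $K$, then $\delta_j=\sum_i\beta_i^*\otimes\rho(\beta_i\delta_j)\in K\otimes U_j$. It follows that $V=\bigoplus_j(K\otimes U_j)/K\delta_j$, and this decomposes $U$.
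\end{proof}

For larger $n$, existence implies the existence of an indecomposable example. The proof minimizes the endomorphism ring, a standard device in the representation theory of algebras; see \cite{Rin}.

\begin{prop}\label{prop:glue}
Let $n\geq h+3$ and let $U$ be maximum $h$-scattered in $V$. If $(h,n)=(1,4)$, assume also that all composition factors of $(V,U)$ are isomorphic. Then $V$ contains an indecomposable maximum $h$-scattered subspace.
\end{prop}

\begin{proof}
Write $\hom$ for the $\fq$-dimension of a space of module homomorphisms. Among the maximum $h$-scattered subspaces of $V$ with the given composition factors, choose $U$ with $\hom(V,V)$ minimal. Suppose that $(V,U)=(V_1,U_1)\oplus(V_2,U_2)$, with $r_i=\dim_KV_i>0$. Consider the natural map
\[
\Hom_K(V_2,V_1)\longrightarrow\Hom_{\fq}(U_2,V_1/U_1).
\]
The two spaces have $\fq$-dimensions $nr_1r_2$ and $nr_1r_2\cdot nh/N^2$. If $(h,n)\neq(1,4)$, then $nh>N^2$. If $(h,n)=(1,4)$, the dimensions agree, but the map has a nonzero kernel, because a simple quotient of $V_2$ is isomorphic to a submodule of $V_1$. In both cases there is an $\fq$-linear $\eta:U_2\to V_1$ whose class is not in the image.

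The subspace $\{u_1+\eta(u_2)+u_2:u_i\in U_i\}$ satisfies \eqref{eq:D}, as one sees by projecting a relation to $V_2$ first. Its module $V_\eta$ lies in an exact sequence $0\to V_1\to V_\eta\to V_2\to0$. By the choice of $\eta$, the identity of $V_2$ does not lift to a homomorphism $V_2\to V_\eta$. Hence
\[
\hom(V_\eta,V_\eta)\leq\hom(V_1,V_\eta)+\hom(V_2,V_\eta)<\sum_{i,j}\hom(V_i,V_j)=\hom(V,V),
\]
which contradicts the choice of $U$.
\end{proof}

\section{Indecomposable exceptional $h$-scattered sequences of every order}\label{sec:int}

\begin{definition}
Let $h\leq I<J<n$ and let $A$ be an $m\times m$ matrix over $K$. For $x\in K^m$ put
\[
u(x)=\big(x,\,x^q,\,\dots,\,x^{q^{h-1}},\,x^{q^I}+Ax^{q^J}\big)\in K^{Nm},\qquad T(x)=Ax^{q^{J-I}},
\]
and define $U_A^{I,J}=u(K^m)$.
\end{definition}

The families of \cite{BGM1,BGM2} arise when $A$ is a weighted cyclic shift.

\begin{theorem}\label{thm:scattered}
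Assume that $T$ has no eigenvector in $K^m$ with nonzero eigenvalue, and that
\begin{enumerate}
\item $I=h$; or
\item $h=1$, $\gcd(I,J,n)=1$ and $A$ is invertible.
\end{enumerate}
Then $U_A^{I,J}$ is maximum $h$-scattered.
\end{theorem}

\begin{proof}
Let $\sum_i\lambda_iu(x_i)=0$ for a frame $\lambda$ and $x_1,\dots,x_N\in K^m$. The first $h$ blocks give $\sum_i\lambda_i^{q^{-j}}x_i=0$ for $0\leq j<h$. The scalar solutions of this system form a line $K\mu\subseteq K^N$, so $x_i=\mu_iy$ for some $y\in K^m$. With $w=y^{q^I}$, the last block becomes
\[
\kappa w+\kappa'\,T(w)=0,\qquad\text{where }\kappa=\langle\lambda,\mu^{q^I}\rangle,\quad\kappa'=\langle\lambda,\mu^{q^J}\rangle.
\]
In case (a), $\kappa\neq0$ by \eqref{eq:moore}, and so $w=0$. In case (b) we may take $\mu=(\lambda_2,-\lambda_1)$. Then $\kappa=\kappa'=0$ would give $\lambda_2/\lambda_1\in\F_{q^I}\cap\F_{q^J}\cap K=\fq$, which is false. Since $T$ now has no eigenvectors at all, again $w=0$. Lemma \ref{lem:crit} concludes the proof.
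\end{proof}

A nilpotent matrix gives a sequence with no arithmetic condition on the field.

\begin{theorem}\label{thm:all}
For all $q,h,m$ and every $n\geq h+3$, the subspace
\[
\Big\{\big(x,x^q,\dots,x^{q^{h-1}},\ x_1^{q^h}+x_2^{q^{h+2}},\ \dots,\ x_{m-1}^{q^h}+x_m^{q^{h+2}},\ x_m^{q^h}\big):x=(x_1,\dots,x_m)\in K^m\Big\}
\]
is maximum $h$-scattered and indecomposable.
\end{theorem}

\begin{proof}
This is $U_A^{h,h+2}$ for a nilpotent Jordan block $A$. The map $T$ is nilpotent, so Theorem \ref{thm:scattered} applies. Denote the resulting module by $G_m$. The module $G_1$ is simple, because a subspace of dimension $s$, $1\leq s\leq h$, meets an $h$-scattered subspace in dimension at most $s<sn/N$.

We claim that $G_2\not\cong G_1\oplus G_1$. For a pair $(V,U)$, let $C\subseteq\Hom_{\fq}(U,K)$ consist of the restrictions of the $K$-linear forms, and let $C^q=\{c^q:c\in C\}$. The number $\dim_K(C+C^q)$ is an isomorphism invariant; cf.\ \cite{NPH}. For $G_1\oplus G_1$ it equals $2h+4$. For $G_2$, the space $C+C^q$ is spanned by
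\[
x_1^{q^j}\ \ (0\leq j\leq h),\qquad x_2^{q^j}\ \ (0\leq j\leq h+2),\qquad x_1^{q^{h+1}}+x_2^{q^{h+3}}.
\]
These $2h+5$ functions are independent when $n\geq h+3$, and the claim follows.

Let $V_k$ be the $K$-span of the vectors $u(x)$ with $x_{k+1}=\dots=x_m=0$. These are submodules of $G_m$, with $V_k/V_{k-1}\cong G_1$ and $V_k/V_{k-2}\cong G_2$. Let $S$ be a simple submodule, and let $k$ be minimal with $S\subseteq V_k$. If $k\geq2$, the image of $S$ is a complement of $V_{k-1}/V_{k-2}$ in $V_k/V_{k-2}$, against the claim. So $V_1$ is the only simple submodule, and $G_m$ is indecomposable.
\end{proof}

The subspaces \eqref{eq:old} are not only indecomposable, but also $(2,2\max\{I,J\})$-evasive \cite[Theorem 4.5]{BMNV}. Irreducible maps, which exist for all $q,n,m$ by Lemma \ref{lem:irr}, give bounds of this kind in every dimension. The proof uses the sequences of sums of Frobenius images studied in \cite{NPH}.

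\begin{theorem}\label{thm:evasive}
Let $m\geq2$, $n\geq h+3$, and let $T(x)=Ax^q$ be irreducible on $K^m$. Then $U=U_A^{h,h+1}$ is maximum $h$-scattered. If $W$ is a $K$-subspace of dimension $s=aN+b<Nm$, with $a\geq0$ and $1\leq b\leq N$, then
\begin{equation}\label{eq:evasive}
\dim_{\fq}(U\cap W)\leq an+\frac{h+3}{h+1}\,b,
\end{equation}
with strict inequality if $h\geq2$. In particular, if $(h,n)\neq(1,4)$, then $\dim_{\fq}(U\cap W)<sn/N$ and $U$ is indecomposable.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:scattered}. Let $S=\{x\in K^m:u(x)\in W\}$. In $\Hom_{\fq}(S,K)$, let $P_j$ be the $K$-span of the coordinates of $x^{q^j}$, and let $C$ be the $K$-span of the coordinates of $u(x)$. Then $\dim_KC\leq s$. Put
\[
p_k=\dim_K(P_0+\dots+P_{k-1}),\qquad\delta_k=p_{k+1}-p_k.
\]
Every $\fq$-linear map $S\to K$ is given by a linearized polynomial, so $p_n=\dim_{\fq}S$. All the $P_j$ have the same dimension, and the $q$-th power maps $P_k\cap(P_0+\dots+P_{k-1})$ injectively into $P_{k+1}\cap(P_0+\dots+P_k)$. Hence $\delta_0\geq\delta_1\geq\cdots$.

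Since $A$ is invertible, $C+C^q=P_0+\dots+P_{h+2}$. Also $C\cap C^q\supseteq P_1+\dots+P_{h-1}$. Thus
\begin{equation}\label{eq:p}
p_{h+3}+p_{h-1}\leq2s.
\end{equation}
Monotonicity gives $p_{h-1}\geq\frac{h-1}{h+3}\,p_{h+3}$, and therefore $p_{h+3}\leq(h+3)s/N$.

We claim that $\delta_{h+2}\leq a$. Otherwise the last inequality forces $s=N(a+1)$ and $\delta_0=\dots=\delta_{h+2}=a+1$. Then the sum $P_0+\dots+P_{h+1}$ is direct, and $M'=\langle x^{q^h}:x\in S\rangle_K$ has dimension $a+1<m$. By directness, for a row vector $c$ the function $cx^{q^h}+cAx^{q^{h+1}}$ vanishes on $S$ exactly when $c$ annihilates $M'+T(M')$. As $M'$ is not invariant,
\[
\dim_KC=h(a+1)+\dim_K(M'+T(M'))>N(a+1)=s,
\]
a contradiction. So $p_n\leq p_{h+3}+(n-h-3)a$, which yields \eqref{eq:evasive}.

If equality holds in \eqref{eq:evasive}, then $p_{h+3}=(h+3)s/N$, and \eqref{eq:p} gives $p_{h-1}\leq(h-1)s/N$. For $h\geq2$, monotonicity then forces $\delta_0=\dots=\delta_{h+2}=s/N>a$, against the claim. The last assertion follows, since the module of $U$ then has no proper nonzero submodule.
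\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:evasive} is at most $an+b+2$. On the other hand, for $y\neq0$ the vectors $u(x)$ with $x^{q^h}\in\langle y,Ty,\dots,T^{a-1}y\rangle_K$ form an $\fq$-space of dimension $an$, whose $K$-span has dimension at most $aN+1$. Adding $b-1$ vectors of $U$, we find $W$ with $\dim_{\fq}(U\cap W)\geq an+b-1$. The generalized rank weights of the associated code are the numbers $nm-\max_{\dim W=s}\dim_{\fq}(U\cap W)$, so all of them are determined up to an error of at most $3$.
\end{remark}

\subsection{Equivalence issue}

\begin{prop}\label{prop:hom}
Let $n>2J$, and let $A,A'\in\GL(m,K)$ have associated maps $T,T'$. The $K$-linear maps $\varphi$ with $\varphi(U_A^{I,J})\subseteq U_{A'}^{I,J}$ are exactly the block diagonal maps
\[
\mathrm{diag}\big(B^{q^{-I}},B^{q^{1-I}},\dots,B^{q^{h-1-I}},B\big),\qquad\text{where }BT=T'B.
\]
In particular, the two subspaces are $\GL(Nm,K)$-equivalent if and only if $T$ and $T'$ are conjugate under $\GL(m,K)$.
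\end{prop}

\begin{proof}
Let $u'$ parametrize $U_{A'}^{I,J}$. Then $\varphi\circ u=u'\circ\psi$, where $\psi(x)=\sum_{j\leq J}\Psi_jx^{q^j}$ is the first block of $\varphi(u(x))$. If $\psi$ has $q$-degree $k\geq1$, the last block of $u'\circ\psi$ has $q$-degree $J+k<n$, while $\varphi\circ u$ has $q$-degree at most $J$. So $\psi=\Psi_0$ is linear. Put $B=\Psi_0^{q^I}$. Comparing the coefficients of $x^{q^I}$ and $x^{q^J}$ in the last block gives $BA=A'B^{q^{J-I}}$, that is, $BT=T'B$. Conversely, for any such $B$ the displayed map sends $u(x)$ to $u'(\Psi_0x)$. It equals $\varphi$ because the vectors $u(x)$ span $K^{Nm}$.
\end{proof}

\begin{corollary}\label{cor:exc}
Let $m\geq2$ and let $T$ be irreducible. Assume that $I=h$, or that $h=1$ and $\gcd(I,J,n)=1$. Then $U_A^{I,J}$ is maximum $h$-scattered and indecomposable over infinitely many extensions of $K$.
\end{corollary}

\begin{proof}
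Take $\ell\geq2$ coprime to $I\ell_0$, with $\ell_0$ as in Lemma \ref{lem:irr}. Theorem \ref{thm:scattered} and Proposition \ref{prop:hom} apply over $K_\ell$. A matrix commuting with $T$ has an invariant kernel, so it is zero or invertible. Hence no nontrivial projection preserves the subspace.
\end{proof}

\begin{remark}
With $v=(x,y)^\top$, the last two coordinates in \eqref{eq:old} are $A_Iv^{q^I}+A_Jv^{q^J}$, where
$A_I=\left(\begin{smallmatrix}1&0\\0&\beta\end{smallmatrix}\right)$ and $A_J=\left(\begin{smallmatrix}0&\alpha\\1&\gamma\end{smallmatrix}\right)$ are invertible. Multiplying by the inverse of the matrix attached to the smaller exponent gives a member of our family. Its map $T$ is irreducible if and only if
\[
\det(A_Iv^{q^I},A_Jv^{q^J})=x^{q^I+q^J}+\gamma x^{q^I}y^{q^J}-\alpha\beta y^{q^I+q^J}
\]
has no nontrivial zero, and this is the condition on the trinomial in \cite{BMNV}. Thus Corollary \ref{cor:exc} contains \cite[Theorem 4.7]{BMNV}.
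\end{remark}

\section{Maximum $h$-scattered subspaces of fractional order}\label{sec:frac}

Until Theorem \ref{thm:main}, we assume that $r>N$ and that $N$ divides $rn$ but not $r$. Put
\[
d=\gcd(n,N)\geq2,\qquad g=N/d,\qquad t=n/d,\qquad L=\F_{q^t}\subseteq K.
\]
Then $g$ divides $r$, and we set $m=r/g$. We fix an $L$-basis of $K^g$, and use it to identify $K^g$ with $L^N$. The variables of our linearized polynomials will now range over the subfield $L$.

\begin{definition}
Let $\omega=(\omega_0,\dots,\omega_e)$ with $\omega_j\in K^g$, and let $T(x)=Ax^q$ be irreducible on $M=L^m$. Define
\[
u_\omega(x)=\sum_{j=0}^e\omega_j\otimes T^j(x)\in K^g\otimes_LM=K^r,\qquad U_{\omega,T}=u_\omega(M).
\]
For a frame $\lambda\in K^N$, let $\Phi_j$ be the $N\times N$ matrix over $L$ with columns $\lambda_1\omega_j,\dots,\lambda_N\omega_j$, and let $\Phi_\lambda=\sum_j\Phi_jX^j$. We call $\omega$ \textbf{regular} if $\Phi_\lambda$ is invertible over $L((X))$ for every frame $\lambda\in K^N$.
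\end{definition}

Note that regularity involves neither $T$ nor $r$.

\begin{prop}\label{prop:regular}
If $\omega$ is regular and $m>Ne$, then $U_{\omega,T}$ is maximum $h$-scattered in $K^r$.
\end{prop}

\begin{proof}
Under the identification $K^g\otimes_LM=M^N$, the map $(x_1,\dots,x_N)\mapsto\sum_i\lambda_iu_\omega(x_i)$ is $\Phi_\lambda(T)$. It is injective by Lemma \ref{lem:degree}. Hence $U_{\omega,T}$ has dimension $tm=rn/N$ and satisfies \eqref{eq:D}.
\end{proof}

\begin{remark}\label{rem:h1}
Let $h=1$ and $\theta\in K\setminus L$. Then $\omega=(1,\theta)$ is regular. Indeed, after scaling a frame is $(1,\xi)$ with $\xi\notin\fq$. Write $\xi=a+b\theta$ and $\xi\theta=a'+b'\theta$ over $L$. In the basis $1,\theta$, the columns of $\Phi_\lambda$ are $(1,X)^\top$ and $(a+a'X,b+b'X)^\top$. They are dependent only if $b+b'X=X(a+a'X)$. This gives $b=0$ and $b'=a^q$, and then $\xi=a=b'=\xi^q$, a contradiction. So Proposition \ref{prop:regular} applies to all odd $r\geq3$, in accordance with (E1).
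\end{remark}

\subsection{Existence over every field}

We show that a regular $\omega$ exists with $e$ bounded in terms of $h$. For a column $c=\sum_kc_kX^k\in L[[X]]^N$, the coefficient of $X^k$ in $\Phi_\lambda c$ is
\begin{equation}\label{eq:coeff}
\sum_{j\leq k}\Phi_j\,c_{k-j}^{q^j}=\sum_{j\leq k}\big\langle\lambda,c_{k-j}^{q^j}\big\rangle\,\omega_j,
\end{equation}
where $\omega_j=0$ for $j>e$. Let $v\in L^N$ be nonzero. A \textbf{$k$-lift} of $(\lambda,v)$ is a column $c$ with $c_0=v$ and $\Phi_\lambda c\equiv0\pmod{X^k}$. This condition involves only $\omega_0,\dots,\omega_{k-1}$.

\begin{lemma}\label{lem:lift}
Let $k\leq e$ and fix $\omega_0,\dots,\omega_{k-1}$. If $\langle\lambda,v^{q^k}\rangle\neq0$, the proportion of $\omega_k\in K^g$ for which $(\lambda,v)$ has a $(k+1)$-lift is at most $q^{-t}$.
\end{lemma}

\begin{proof}
We may assume that there is a $k$-lift $c^*$. For any column $c$, let $\beta(c)$ be the sum of the terms with $j<k$ in \eqref{eq:coeff}, and put
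\[
H=\{\beta(c):c_0=0,\ \Phi_\lambda c\equiv0\ (\mathrm{mod}\ X^k)\}\subseteq K^g=L^N.
\]
Neither $\beta$ nor $H$ depends on $\omega_k$. When $c_0=0$, the vector $\beta(c)$ is the whole coefficient of $X^k$ in $\Phi_\lambda c$. Since $\beta$ is additive and $\beta(ca)=a^{q^k}\beta(c)$ for $a\in L$, the set $H$ is an $L$-subspace. If $c$ is a $(k+1)$-lift, then $\beta(c-c^*)\in H$, and so
\[
\langle\lambda,v^{q^k}\rangle\,\omega_k=-\beta(c)\in-\beta(c^*)+H.
\]
Thus it is enough to prove that $H\neq L^N$.

Suppose that $H=L^N$, and choose one column $c$ for each standard basis vector. These columns form a matrix $\Psi X$, with $\Psi$ over $L[[X]]$, such that $\Phi_\lambda\Psi X=X^kG$ and $G$ is congruent to the identity modulo $X$. Then $G$ is invertible over $L[[X]]$, and $\Phi_\lambda$ has the right inverse $\Psi XG^{-1}X^{-k}$ over the skew field $L((X))$. This is also a left inverse. Hence
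\[
c^*=\Psi XG^{-1}\big(X^{-k}\Phi_\lambda c^*\big)\equiv0\pmod X,
\]
which contradicts $v\neq0$.
\end{proof}

\begin{theorem}\label{thm:frac}
For $e=N(d+1)h-1$ there is a regular $\omega$. Consequently, $V(r,q^n)$ contains a maximum $h$-scattered subspace whenever
\begin{equation}\label{eq:bound}
r\geq hN^2(N+g).
\end{equation}
\end{theorem}

\begin{proof}
Choose $\omega_0,\dots,\omega_e$ independently and uniformly in $K^g$. If $\omega$ is not regular, then $\Phi_\lambda c=0$ for some frame $\lambda$ and some nonzero $c\in L((X))^N$. Multiplying $c$ on the right by a power of $X$ and by a scalar, we may assume that $c\in L[[X]]^N$ and that some entry of $v=c_0$ is $1$. By \eqref{eq:coeff}, we may also permute the entries of $\lambda$ and $c$ simultaneously, and multiply $\lambda$ by an element of $K^*$. So some pair $(\lambda,v)$ with $\lambda_1=v_1=1$ has an $(e+1)$-lift.

There are fewer than $q^{nh}q^{th}=q^{t(d+1)h}$ pairs with $\lambda_1=v_1=1$. Fix one of them. By \eqref{eq:moore}, we have $\langle\lambda,v^{q^k}\rangle\neq0$ for at least $(d+1)h$ of the indices $k=0,\dots,e$. An $(e+1)$-lift is a $(k+1)$-lift for each of these. Revealing the $\omega_k$ one at a time and applying Lemma \ref{lem:lift}, we see that the pair has an $(e+1)$-lift with probability at most $q^{-t(d+1)h}$. Therefore $\omega$ is regular with positive probability.

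Finally, \eqref{eq:bound} says that $m\geq N(e+1)$. The second assertion now follows from Lemma \ref{lem:irr}(a) and Proposition \ref{prop:regular}.
\end{proof}

\subsection{Exceptionality and indecomposability}

If $\gcd(\ell,d)=1$, then $K_\ell=K\otimes_LL_\ell$, and the same polynomials define the subspace $u_\omega(L_\ell^m)$ of $K_\ell^r$. The next result is the analogue of \cite[Theorem 4.7]{BMNV} for fractional orders.

\begin{theorem}\label{thm:fracexc}
There is an integer $n_0(q,h)$ with the following property. If $n\geq n_0(q,h)$ and \eqref{eq:bound} holds, then $\omega$ can be chosen so that $u_\omega(L_\ell^m)$ is maximum $h$-scattered and indecomposable in $V(r,q^{n\ell})$ for infinitely many $\ell$, including $\ell=1$.
\end{theorem}

\begin{proof}
Let $e=N(d+1)h-1$ and $F=\overline{\F}_q$. Let $\Omega$ be the affine space of $N$-tuples $w=(w_{ab})$, $0\leq a<d$, $1\leq b\leq g$, of elements of $F[X]$ of degree at most $e$. Consider the following conditions on $w$.
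\begin{itemize}
\item[(i)] For all frames $\lambda^{(0)},\dots,\lambda^{(d-1)}\in F^N$, the $N\times N$ matrix whose rows are $(\lambda^{(a)}_1w_{ab},\dots,\lambda^{(a)}_Nw_{ab})$ is invertible over $F((X))$.
\item[(ii)] The polynomials $X^iw_{ab}$, $0\leq i<e$, span over $F$ all polynomials of degree less than $2e$.
\item[(iii)] Any $N$ of the coefficient vectors of $1,X,\dots,X^N$ in $w$ are linearly independent.
\end{itemize}

\emph{Step 1: there is a nonzero polynomial $\Pi$ on $\Omega$, depending only on $q,h,d$, such that $\Pi(w)\neq0$ implies (i), (ii) and (iii).}
Conditions (ii) and (iii) are open. The first holds when $1$ and $X^e$ are entries of $w$, and the second can be satisfied because $e\geq N$. It remains to show that the $w$ violating (i) are not dense.

We may scale each frame to have first entry $1$. The $d$-tuples of such frames form an open subset $Y$ of $F^{dh}$. Order the rows of the matrix in (i). Let $Z_s\subseteq Y\times\Omega$ be the set where the first $s$ rows are left dependent, with $Z_0=\emptyset$.

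Each $Z_s$ is closed. Indeed, if $s$ rows are dependent, all columns of the matrix they form are right combinations of $s-1$ columns. A left relation with polynomial coefficients of degree at most $Ne$ then exists, since it amounts to $(s-1)(Ne+e+1)$ homogeneous linear equations in $s(Ne+1)$ unknowns. The existence of such a relation among the $s$ rows is a rank condition on a matrix whose entries are polynomial functions on $Y\times\Omega$.

Now fix a point of $Y$ and all entries of $w$ except the $s$-th one, say $f=\sum_jf_jX^j$. Let $\lambda$ be the frame of the $s$-th row. Since $s-1<N$, the first $s-1$ rows annihilate some $c\in F[[X]]^N$ with $c_0\neq0$. On $Z_s\setminus Z_{s-1}$ the $s$-th row is a left combination of the earlier ones, so $\sum_i\lambda_ifc^{(i)}=0$, where the $c^{(i)}$ are the entries of $c$. As in \eqref{eq:coeff}, for $j\leq e$ the coefficient of $X^j$ in this equation is $\langle\lambda,c_0^{q^j}\rangle f_j$ plus a linear form in $f_0,\dots,f_{j-1}$. By \eqref{eq:moore}, $f$ thus satisfies at least $(d+1)h$ independent linear equations. It follows that
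\[
\dim(Z_s\setminus Z_{s-1})\leq dh+\dim\Omega-(d+1)h<\dim\Omega.
\]
So the projection of $Z_N$ is not dense in $\Omega$, as required.

\emph{Step 2: choice of $\omega$.}
Given $\omega$, put $w_{ab}=\sum_j\omega_{j,b}^{q^{ta}}X^j$, where $\omega_{j,b}$ is the $b$-th entry of $\omega_j\in K^g$. Let $f^{(1)},\dots,f^{(N)}\in L[X]$ be the $L$-coordinates of $\sum_j\omega_jX^j$. Then $w=\Gamma(f^{(1)},\dots,f^{(N)})^\top$, where $\Gamma\in\GL(N,K)$ is the matrix of the conjugates of the fixed basis of $K^g$. Hence $\Pi(w)$ is a nonzero polynomial of degree $\deg\Pi$ in the coefficients of the $f^{(k)}$. Take $n_0$ so large that $n\geq n_0$ implies $q^t>\deg\Pi$ and $t\geq3e$, for each divisor $d\geq2$ of $N$. Then we can choose $\omega$ with $\Pi(w)\neq0$.

Let $\ell$ be coprime to $d\ell_0$, with $\ell_0$ as in Lemma \ref{lem:irr}(b). The map $x\mapsto x^{q^{ta}}$ on $K$ extends to an automorphism $\tau_a$ of $K_\ell$ over $L_\ell$. For a frame $\lambda\in K_\ell^N$, the matrix $\Gamma\Phi_\lambda$ is the matrix in (i) with $\lambda^{(a)}=\tau_a(\lambda)$. So $\omega$ is regular for $K_\ell/L_\ell$, and $U=u_\omega(L_\ell^m)$ is maximum $h$-scattered by the proof of Proposition \ref{prop:regular}.

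\emph{Step 3: indecomposability.}
Let $\varphi$ be $K_\ell$-linear with $\varphi(U)\subseteq U$. Then $\varphi\circ u_\omega=u_\omega\circ\psi$ for an $\fq$-linear map $\psi$ of $L_\ell^m$. The rank conditions (ii) and (iii) also hold for the $f^{(k)}$ over $L$. By (ii), $\omega_e\neq0$ and $1=\sum_kp_kf^{(k)}$ for some $p_k\in L[X]$ of degree less than $e$. Thus $\psi=\sum_kp_k(T)f^{(k)}(T)\psi$. The maps $f^{(k)}(T)\psi$ are the components of $\varphi\circ u_\omega$, so they have $q$-degree at most $e$. Therefore $\psi$ has $q$-degree less than $2e$. If this degree were $i\geq1$, then $u_\omega\circ\psi$ would have $q$-degree $e+i$, with $e<e+i<t$, which is impossible. So $\psi$ is $L_\ell$-linear.

Comparing terms of the same $q$-degree now gives $\varphi(\omega_j\otimes y)=\omega_j\otimes\psi_j(y)$ for all $y$, where $\psi_j=T^j\psi T^{-j}$. By (iii) there is a relation $\sum_{j=0}^Na_j\omega_j=0$ with all $a_j\in L^*$. Tensoring it with $y$ and applying $\varphi$, we get
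\[
\sum_{j=1}^Na_j\,\omega_j\otimes(\psi_j-\psi_0)(y)=0.
\]
As $\omega_1,\dots,\omega_N$ are independent, $\psi_1=\psi_0$. So $\psi$ commutes with the irreducible map $T$, and it is zero or invertible. Hence $\varphi$ is not a nontrivial projection.
\end{proof}

We can now combine the integral and the fractional case into our main result.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $h\geq1$ and $r>h+1$. Assume that
\[
(h+1)\mid r,\qquad\text{or}\qquad h=1,\qquad\text{or}\qquad r\geq\tfrac32\,h(h+1)^3.
\]
Then $V(r,q^n)$ contains an indecomposable maximum $h$-scattered subspace if and only if $(h+1)\mid rn$ and $n\geq h+3$. For all these $n$ there is an $\F_{q^n}$-linear MRD code with parameters $[rn/(h+1),r,n-h]$.
\end{theorem}

\begin{proof}
The conditions on $n$ are necessary by Proposition \ref{prop:small}. If $N\mid r$, they are sufficient by Theorem \ref{thm:all}. Let $N\nmid r$. If $h=1$, a maximum scattered subspace $U_{\omega,T}$ exists by Remark \ref{rem:h1}. If $h\geq2$, a maximum $h$-scattered one exists by Theorem \ref{thm:frac}, because $g\leq N/2$. Proposition \ref{prop:glue} then gives an indecomposable one, once we check its extra hypothesis for $(h,n)=(1,4)$.

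In that case $r=m$ is odd. Take $M=L\otimes_{\fq}E$ and $T$ as in the proof of Lemma \ref{lem:irr}(a). Then $V=K\otimes_{\fq}E$ is a field. The elements of $E$ commute with $T$, so they act on $V$ as module endomorphisms. If $S$ is a simple submodule, $\sum_{z\in E}zS$ is a nonzero ideal of $V$, and hence equals $V$. So every composition factor is isomorphic to $S$.
\end{proof}

\section{Open problems}\label{sec:open}

For each $h\geq2$, Theorem \ref{thm:main} leaves out finitely many dimensions $r$. Proposition \ref{prop:regular} reaches smaller dimensions as soon as a regular $\omega$ of smaller degree is found.

\begin{problem}
Determine the least $e$ for which a regular $\omega$ exists for all $q$ and $t$, and find explicit examples for $h\geq2$.
\end{problem}

Our results say nothing about the smallest fractional orders when $h\geq2$.

\begin{problem}
Decide whether $V(4,q^{3t})$ contains a maximum $2$-scattered subspace for infinitely many $t$.
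\end{problem}

Finally, the sequences of Theorem \ref{thm:all} work over every extension but have proper nonzero submodules. Those of Theorem \ref{thm:evasive} have none when $(h,n)\neq(1,4)$, but they require $T$ to stay irreducible.

\begin{problem}
Determine for which $h$ and $m\geq2$ some sequence of order $m$ is $h$-scattered, with a simple module, over every extension of its field of definition.
\end{problem}

\end{document}
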